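\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\leT}{\leq_{\mathrm{T}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title{Reduction Games, Skolem Terms, and Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dzhafarov, Hirschfeldt, and Reitzes (2022) showed that if an
implication between $\Pi^1_2$-problems is provable in a system such as
$\RCA_0$, then Player 2 can win a modified form of the
Hirschfeldt--Jockusch reduction game within a fixed number of moves.
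We give a short and direct proof of their theorem. Player 2 runs
through a list of Skolem terms, and one use of compactness shows that
a fixed finite part of the list suffices.

The proof needs no universal $\Sigma^0_1$ formula. It also applies
word for word to the unmodified game, which answers a question left
open in their paper.
\end{abstract}

\section{Introduction}

Many of the theorems studied in reverse mathematics are
\emph{$\Pi^1_2$-problems}, that is, sentences of the form
\[
\sP \equiv \forall X\,[\Theta_\sP(X) \rightarrow \exists Y\,
\Psi_\sP(X,Y)]
\]
with $\Theta_\sP$ and $\Psi_\sP$ arithmetic. We call $X$ an
\emph{instance} of $\sP$ if $\Theta_\sP(X)$ holds, and $Y$ a
\emph{solution} to $X$ if $\Psi_\sP(X,Y)$ holds. (For background on
reverse mathematics, see~\cite{Simpson}.) When one problem $\sQ$
implies another problem $\sP$, it is natural to ask how many times
$\sQ$ has to be applied in order to solve an instance of $\sP$.

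Hirschfeldt and Jockusch~\cite{HJ} made this question precise with a
game. Player 1 presents an instance of $\sP$. Player 2 tries to
compute a solution, and along the way may compute instances of $\sQ$
and have Player 1 solve them. They showed that in the version
$G^{\RCA_0}(\sQ \to \sP)$ of this game played over possibly
nonstandard models, Player 2 has a winning strategy exactly when
$\RCA_0 \vdash \sQ \to \sP$. Dzhafarov, Hirschfeldt, and
Reitzes~\cite{DHR} extended the game to other systems $\Gamma$, and
introduced a modified game $\widehat{G}^\Gamma(\sQ \to \sP)$ in which
Player 1 must commit at the outset to a model of $\Gamma$. (Both games
are defined in Section~\ref{gamesec}.) Their main result is the
following compactness theorem.

\begin{thm}[Dzhafarov, Hirschfeldt, and Reitzes {\cite[Theorem
3.1]{DHR}}]
\label{dhrthm}
Suppose that $\Gamma$ is consistent, is axiomatized by
$\Delta^0_1$-comprehension and $\Pi^1_1$ formulas, and proves that
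there is a universal $\Sigma^0_1$ formula. For any $\Pi^1_2$-problems
$\sP$ and $\sQ$, the following hold.
\begin{enumerate}[\rm (1)]
\item If $\Gamma \vdash \sQ \to \sP$, then for some $n \in \omega$,
Player 2 has strategies that win $\widehat{G}^\Gamma(\sQ \to \sP)$ and
$\widehat{G}^{\Gamma+\sQ}(\sQ \to \sP)$ within $n$ moves.
\item If $\Gamma \nvdash \sQ \to \sP$, then Player 1 has winning
strategies in both games.
\end{enumerate}
\end{thm}

This theorem generalizes a fact about $\mathsf{ACA}_0$ recorded by
Wang~\cite{Wang}, of which Jockusch gave a proof by compactness
(see~\cite[Section 6.3]{Hirschfeldt}). Whether part (1) holds for the
unmodified game is left open in~\cite{DHR}, even for $\Gamma=\RCA_0$.

The proof in~\cite{DHR}, which is the only earlier one we know of, has
three steps. The first is a dovetailing construction showing that
Player 2 has a winning strategy, with no bound on its length. The
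second uses indices for Turing functionals to write sentences
$\Delta_n$, with a growing number of alternating set quantifiers, that
describe a win in a given number of moves. In a model of
$\neg\Delta_n$, a strategy for Player 1 is built by recursion and
coded as a function from tuples of indices to sets. Compactness is
applied to these expanded models to contradict the first step, so that
$\Gamma$ proves some $\Delta_n$. The third step converts $\Delta_n$
back into a strategy for Player 2.

\bigskip

In this paper we replace these steps by one short lemma and one
explicit strategy. The idea is to give Player 2 a name for each set it
might need, as a term built from Player 1's moves, number-valued
Skolem functions, and $\Delta^0_1$-comprehension. Player 2 tries these
terms in order. By compactness, if there were no bound on the number
of unsuccessful tries, there would be a structure in which every try
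fails. The values of the terms in that structure would form a model of
$\Gamma+\sQ+\neg\sP$.

We therefore need no prior analysis of infinite runs, no formulas
describing the game, no coding of functionals or of finite sequences,
and no construction of strategies for Player 1 from the failure of a
bound. The only results we use are the basic theorems of first-order
logic. Moreover, a term can be evaluated without knowing the
second-order part of the model in which Player 1 is playing. Thus the
same proof settles the case of the unmodified game.

\begin{thm}
\label{introthm}
Theorem~\ref{dhrthm} holds without the assumption of a universal
$\Sigma^0_1$ formula, and it holds for the games $G^\Gamma(\sQ \to
\sP)$ and $G^{\Gamma+\sQ}(\sQ \to \sP)$ as well as for the modified
games.
\end{thm}

The method itself is classical. Listing all terms, adding a constant
for each reply, and passing to the substructure of closed terms is the
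usual model-theoretic proof of the Student--Teacher form of Herbrand's
Theorem, known as the KPT Theorem after Kraj\'{\i}\v{c}ek, Pudl\'ak,
and Takeuti~\cite{KPT} (see also~\cite[Section 7.4]{Krajicek}). Buss
and Pudl\'ak~\cite{BP} discuss its history, which goes back to
Kreisel. Our contribution is the observation that, when exactly the
number quantifiers and the comprehension axioms are Skolemized, this
argument produces legal moves in a reduction game. We give the
argument in full, and do not assume Herbrand's Theorem in any form.

In Section~\ref{gamesec} we recall the games, and in
Section~\ref{mainsec} we prove Theorem~\ref{introthm}. In
Section~\ref{furthersec}, which is not needed for that proof, we
recover the provability of $\Delta_n$ and extend the bound to systems
such as $\mathsf{WKL}_0$.

\section{Reduction games and models}
\label{gamesec}

Let $L_1$ and $L_2$ be the languages of first- and second-order
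arithmetic. Provability is in two-sorted first-order logic, and axioms
are identified with their universal closures. We write $(M,S)$ for the
$L_2$-structure given by an $L_1$-structure $M$ and a collection $S$
of subsets of its domain $|M|$. The truth of an arithmetic formula in
$(M,S)$ depends only on $M$ and the parameters. So once $M$ is fixed,
we can speak of instances and solutions among the subsets of $|M|$
without specifying $S$.

For $X_0,\ldots,X_k \subseteq |M|$, let $M[X_0,\ldots,X_k]$ be the
smallest structure $(M,S)$ that contains these sets and satisfies
$\Delta^0_1$-comprehension.

\begin{rem}
In~\cite{DHR}, this structure is introduced as the collection of sets
that are $\Delta^0_1$-definable from $X_0,\ldots,X_k$, and that
collection is taken to be closed under $\Delta^0_1$-comprehension (see
the proof of Lemma 2.3 there). Given this closure property, the two
descriptions agree. The property is routine under
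$\Sigma^0_1$-bounding, and in particular in models of $\RCA_0$ or
$\RCA_0^*$. We build it into the definition so as not to leave it as a
tacit hypothesis on weaker systems.
\end{rem}

\begin{defn}[\cite{HJ,DHR}]
\label{gamedef}
Let $\Gamma$ be an $L_2$-theory that includes
$\Delta^0_1$-comprehension, and let $\sP$ and $\sQ$ be
$\Pi^1_2$-problems. The game $G^\Gamma(\sQ \to \sP)$ has the following
rules.
\begin{enumerate}[\rm (1)]
\item Player 1 opens with a countable $L_1$-structure $M$ and an
instance $X_0 \subseteq |M|$ of $\sP$.
\item Once Player 1 has played $X_0,\ldots,X_k$, Player 2 plays a set
$Y \in M[X_0,\ldots,X_k]$. This set must be either a solution to
$X_0$, in which case Player 2 wins, or an instance of $\sQ$, in which
case Player 1 must answer with a solution $X_{k+1}$ to $Y$.
\item After each move by Player 1, there must be a model $(M,S)$ of
$\Gamma$ that contains all the sets it has played.
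\item A player with no legal move loses. Infinite runs are won by
Player 1.
\end{enumerate}
In the \emph{modified game} $\widehat{G}^\Gamma(\sQ \to \sP)$, Player
1 also names a model $(M,S)$ of $\Gamma$ in its opening move, and must
choose every $X_k$ from $S$.
\end{defn}

By \emph{the four games} we mean $G^\Gamma(\sQ \to \sP)$,
$\widehat{G}^\Gamma(\sQ \to \sP)$, and the corresponding two games for
$\Gamma+\sQ$. Notice that rule (3), as stated for $\Gamma$, is
satisfied in all four. In measuring the length of a run, we count the
moves made by Player 2.

\section{Reduction games and Skolem terms}
\label{mainsec}

We now prove Theorem~\ref{introthm}, and hence Theorem~\ref{dhrthm},
in the following form.

\begin{thm}
\label{mainthm}
Let $\Gamma$ consist of $\Delta^0_1$-comprehension and a set of
$\Pi^1_1$ formulas, and let $\sP$ and $\sQ$ be $\Pi^1_2$-problems.
\begin{enumerate}[\rm (1)]
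\item If $\Gamma \vdash \sQ \to \sP$, then there is an $n \in \omega$
such that, in each of the four games, Player 2 has a strategy that
wins within $n$ moves.
\item If $\Gamma \nvdash \sQ \to \sP$, then Player 1 has a winning
strategy in each of the four games.
\end{enumerate}
\end{thm}

We begin by naming Player 2's moves. Below, $\bar u$ is a finite tuple
of number and set variables. Add to $L_2$ set constants
$C_0,C_1,\ldots$, a number-valued function symbol $w_\phi$ for each
arithmetic $L_2$-formula $\phi(x,\bar u)$, and a set-valued function
symbol $D_{\phi,\psi}$ for each pair of $\Sigma^0_1$ formulas
$\phi(x,\bar u)$ and $\psi(x,\bar u)$ of $L_2$. Let $\Sk$ consist of
the axioms
\begin{gather}
\phi(x,\bar u) \rightarrow \phi(w_\phi(\bar u),\bar u),
\label{witness}\\
\forall x\,[\phi(x,\bar u) \leftrightarrow \neg\psi(x,\bar u)]
\rightarrow \forall x\,[x \in D_{\phi,\psi}(\bar u) \leftrightarrow
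\phi(x,\bar u)].
\label{comp}
\end{gather}
List all closed set terms of this countable language as
$t_0,t_1,\ldots$, so that $t_i$ mentions no $C_j$ with $j>i$. (Start
with any list, and insert copies of $C_0$ to delay terms as needed.)
Let $T_n$ be $\Gamma+\Sk+\Theta_\sP(C_0)$ together with the sentences
\begin{equation}
\label{fail}
\neg\Psi_\sP(C_0,t_i) \quad\text{and}\quad
\Theta_\sQ(t_i) \rightarrow \Psi_\sQ(t_i,C_{i+1})
\end{equation}
for all $i<n$. Informally, $T_n$ says that Player 2 has tried the
first $n$ terms without success.

\begin{lem}
\label{mainlem}
If $\Gamma \vdash \sQ \to \sP$, then some $T_n$ has no model.
\end{lem}

\begin{proof}
Otherwise, by compactness, $T=\bigcup_n T_n$ has a two-sorted model
$\mathcal M$. Let $\mathcal N$ be the substructure consisting of the
values of closed terms. Arithmetic $L_2$-formulas with parameters in
$\mathcal N$ have the same truth value in $\mathcal N$ as in $\mathcal
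M$. This follows by the Tarski--Vaught induction on formulas, since
if $\mathcal M \vDash \exists x\,\phi(x,\bar a)$ with $\bar a$ in
$\mathcal N$, then by (\ref{witness}) there is a witness $w_\phi(\bar
a)$ in $\mathcal N$.

Apart from the comprehension axioms, each axiom of $T$ is the
universal closure of an arithmetic $L_2$-formula with terms
substituted for some of its free variables, and hence holds in
$\mathcal N$. The comprehension axioms follow from (\ref{comp}). Thus
$\mathcal N \vDash T$.

But every set in $\mathcal N$ is the value of some $t_i$. So
(\ref{fail}) says that, in $\mathcal N$, the instance $C_0$ of $\sP$
has no solution, while every instance of $\sQ$ has one. Hence
$\mathcal N \vDash \Gamma+\sQ+\neg\sP$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Suppose that $\Gamma \vdash \sQ \to \sP$, and fix $n$ such that $T_n$
has no model. Let Player 1 open any of the four games with $M$ and
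$X_0$.

Player 2 first interprets the new function symbols on all tuples $\bar
a$ of elements and subsets of $|M|$. It lets $w_\phi(\bar a)$ be some
$x$ such that $\phi(x,\bar a)$ holds, or $0$ if there is none. It lets
$D_{\phi,\psi}(\bar a)$ be $\{x : \phi(x,\bar a)\}$ if the hypothesis
of (\ref{comp}) holds of $\bar a$, and $\emptyset$ otherwise. Any
model $(M,S)$ of $\Delta^0_1$-comprehension is closed under these
functions, and with them satisfies $\Sk$.

Player 2 then interprets $C_0$ as $X_0$ and goes through stages
$i=0,\ldots,n-1$. At the start of stage $i$, each of $C_0,\ldots,C_i$
has been interpreted as one of the sets $X_0,\ldots,X_k$ that Player 1
has played so far. Thus $t_i$ has a value $Y$, and $Y \in
M[X_0,\ldots,X_k]$.
\begin{enumerate}[\rm (a)]
\item If $Y$ is a solution to $X_0$, then Player 2 plays $Y$ and wins.
\item If not, but $Y$ is an instance of $\sQ$, then Player 2 plays
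$Y$. If Player 1 has no legal answer, then Player 2 wins. Otherwise,
it interprets $C_{i+1}$ as Player 1's answer.
\item In the remaining case, Player 2 interprets $C_{i+1}$ as $X_0$
and goes on to the next stage without making a move.
\end{enumerate}

Suppose that all $n$ stages pass without a win. By rule (3), some
model $(M,S)$ of $\Gamma$ contains all of Player 1's moves. Expand it
by Player 2's interpretations, letting $C_j$ be $X_0$ for $j>n$. The
result satisfies $\Gamma+\Sk+\Theta_\sP(C_0)$. It also satisfies
(\ref{fail}) for each $i<n$, since stage $i$ fell under (b) or (c). So
it is a model of $T_n$, contrary to the choice of $n$. Thus Player 2
wins during one of the $n$ stages, having made at most $n$ moves.

For part (2) we use the same observation as~\cite{HJ,DHR}. If $\Gamma
\nvdash \sQ \to \sP$, take a countable model $(M,S)$ of
$\Gamma+\sQ+\neg\sP$, and an instance $X_0 \in S$ of $\sP$ with no
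solution in $S$. Player 1 opens with these, and always answers within
$S$. Player 2's moves then lie in $S$, by $\Delta^0_1$-comprehension.
So none of them is a solution to $X_0$, and since $(M,S) \vDash \sQ$,
each has an answer in $S$. Hence Player 1 wins.
\end{proof}

\section{Provable bounds and other systems}
\label{furthersec}

In~\cite{DHR}, Theorem~\ref{dhrthm} is deduced from a generalization
of Wang's theorem. We can now deduce the latter from the former. For
this purpose only, assume as in~\cite{DHR} that $\Gamma$ supports the
usual coding of joins and Turing functionals. That is, there is a
formula $Y \leT Z$ such that in models of $\Gamma$, we have $Y \leT
X_0 \oplus \cdots \oplus X_k$ if and only if $Y \in
M[X_0,\ldots,X_k]$. Let $W_0(X,Z)$ be $\exists Y \leT Z\,
\Psi_\sP(X,Y)$, and let $W_{m+1}(X,Z)$ be
\[
W_0(X,Z) \vee \exists Y \leT Z\,[\Theta_\sQ(Y) \wedge \forall V\,
(\Psi_\sQ(Y,V) \rightarrow W_m(X,Z \oplus V))].
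\]
The sentence $\Delta_n$ of~\cite{DHR} is, up to logical equivalence,
the one in the following result.

\begin{cor}[{\cite[Theorem 3.4]{DHR}}]
Let $\Gamma$ be as in Theorem~\ref{mainthm} and support the above
coding. If $\Gamma \vdash \sQ \to \sP$, then $\Gamma \vdash \forall
X\,[\Theta_\sP(X) \rightarrow W_n(X,X)]$ for some $n \in \omega$.
\end{cor}

\begin{proof}
Let Player 1 open the modified game with a countable model $(M,S)$ of
$\Gamma$. By induction on $m$, if Player 2 is to move after
$X_0,\ldots,X_k$ and can force a win within $m$ further moves, then
$(M,S) \vDash W_m(X_0,X_0 \oplus \cdots \oplus X_k)$. (The case $m=0$
is vacuous, and the inductive step is the definition of $W_{m+1}$.) So
for $n$ as in Theorem~\ref{mainthm}, the sentence in question holds in
all countable models of $\Gamma$, and hence is provable in $\Gamma$.
\end{proof}

For systems without minimal models, such as $\mathsf{WKL}_0$, a
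variant of the game is proposed in~\cite[Remark 2.5]{DHR}, where it is
left open how generally Theorem~\ref{dhrthm} extends. In this variant,
Player 1 accompanies each $X_k$ with a model $(M,S_k)$ of $\Gamma$
containing it, and Player 2 chooses its next move from $S_k$. We take
the rules to require that $S_0 \subseteq S_1 \subseteq \cdots$, so
that Player 2 retains access to earlier moves. (The $S_k$ are also
required in~\cite{DHR} to lie inside a model named in advance. We will
not need that restriction on Player 1.)

\begin{thm}
Let $\Gamma$ be a set of $\Pi^1_2$ sentences. If $\Gamma \vdash \sQ
\to \sP$, then there is an $n \in \omega$ such that Player 2 has a
strategy that wins this variant of the game within $n$ moves.
\end{thm}

\begin{proof}
In place of the symbols $D_{\phi,\psi}$, introduce a set-valued symbol
$D_\alpha$ for each axiom $\forall \bar u\, \exists Y\, \alpha(\bar
u,Y)$ of $\Gamma$, where $\alpha$ is arithmetic. Replace (\ref{comp})
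by $\alpha(\bar u,D_\alpha(\bar u))$. (For a block of existential set
quantifiers, use one symbol for each.) Now $\Sk$ is preserved in
passing from $\mathcal M$ to $\mathcal N$ and implies $\Gamma$, so
Lemma~\ref{mainlem} holds as before.

Player 2 follows the strategy in the proof of Theorem~\ref{mainthm},
but defines the functions $D_\alpha$ as the game goes on. When $S_k$
is played, it chooses a witness $D_\alpha(\bar a) \in S_k$ for each
$\alpha$ and each tuple $\bar a$ from $(M,S_k)$ at which $D_\alpha$ is
not yet defined. Then $(M,S_k)$ is closed under these functions and
satisfies $\Sk$, so Player 2's moves are legal, and the values of
terms already evaluated do not change. If all $n$ stages passed
without a win, the last $(M,S_k)$ played would expand to a model of
$T_n$.
\end{proof}

\end{document}
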